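# Counting Certificates Are Complete for Qualitative Liveness of Replicated Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondin, Esparza, Helfrich, Kučera and Meyer proved that every valid stable termination property of a replicated system is witnessed by a Presburger stage graph. Their certificates of progress are general Presburger functions, and their proof does not bound the witness. We show that it suffices to count the agents in a set of states. Every system with $d$ states has a chain of $3^d$ stages, independent of the property, that leads from all configurations to the bottom configurations. In each stage, an execution of doubly exponential length decreases a fixed count or enters the next stage. Intersecting the chain with one invariant proves any valid property. We also show that exponentially many stages and doubly exponential executions are necessary, even with arbitrary linear certificates.

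**Keywords:** parameterized verification · liveness · stage graphs · Petri nets.

## 1 Introduction

A replicated system is a finite-state program run by arbitrarily many identical agents. Population protocols are a prominent example. Under stochastic scheduling, a typical correctness requirement is *stable termination*: from every configuration satisfying a precondition, the agents almost surely come to satisfy one of several postconditions forever.

Blondin et al. [1] prove such properties with *stage graphs*. These are acyclic graphs of inductive sets, in which each non-terminal set carries a certificate that runs move on to its successors. Their main theorem says that a property holds iff it has a stage graph expressible in Presburger arithmetic. The certificate in their proof is the length of a shortest execution within a bounded language, obtained from a flatness theorem [8]. Their tool, in contrast, searches only for linear functions, for which they have no completeness guarantee.

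We prove completeness for a class even smaller than the linear functions. A *counting certificate* consists of a set $J$ of states and a number $k$. It asserts that, within $k$ steps, the system can reduce the number of agents in $J$ or enter a successor stage. For systems with $d$ states and bounded arity, we obtain the following bounds. The lower bounds also hold for arbitrary linear certificates.

| | Sufficient | Necessary in the worst case |
|---|---|---|
| Non-terminal stages | $3^d$ | $2^{d/4}$ |
| Step bound $k$ | $2^{2^{O(d\log d)}}$ | $2^{2^{\Omega(d)}}$ |
| Total size | Ackermannian | not primitive recursive |

The certificates depend only on the system. Everything in the stage graph has doubly exponential size, except for one safety invariant.

**Related work.** The completeness proof of [1] combines the Presburger definability of bottom configurations [3], Leroux's inductive invariants [7], and flatness [8]. Two of these ingredients have since been made quantitative. Leroux gave elementary-size formulas for mutual reachability and bottom configurations [11], and showed that invariants can be computed in Ackermannian time [12]. We use the latter result as a black box, and the Ackermannian bound on our invariant is his. Jančar and Leroux [5] proved that the closely related semilinear home-space problem is Ackermann-complete, and discussed witnesses for it. Our contribution concerns the remaining ingredient, the proof of progress. To our knowledge, completeness of linear certificates was not known, with or without bounds.

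Several of our tools come from earlier work. Lemma 1 is a variant of Rackoff's induction [15], close to Leroux's construction of short executions to bottom components of projected nets [10]. Graphs that record the small counters and ignore the others are the unfoldings of [11]. Reachability that ignores nonnegativity is used for conservative nets in [6], and Proposition 2 follows the analysis of structurally reversible unfoldings in [11]. Sign-compatible decompositions go back to Graver [4]. The main new step is Proposition 1, which extracts bounded progress from an unfolding that need not be reversible.

## 2 Preliminaries

### 2.1 Replicated systems

A *replicated system* $\mathcal P=(Q,T)$ of arity $m$ has a finite set $Q$ of states and a set $T$ of transitions. A transition is a pair $t=({}^\bullet t,t^\bullet)$ of multisets over $Q$ of equal size at most $m$. As in [1], $T$ contains all silent transitions $(x,x)$. We write $d=|Q|$ and assume $d\ge2$ and $m\ge1$, since otherwise all transitions are silent.

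A *configuration* is a vector $C\in\mathbb N^Q$. We let $C(J)=\sum_{q\in J}C(q)$ and $|C|=C(Q)$. The *effect* of $t$ is $\Delta(t)=t^\bullet-{}^\bullet t$, and effects of sequences are defined by summation. If $C\ge{}^\bullet t$, there is a step $C\xrightarrow{t}C+\Delta(t)$. An *execution* is a finite sequence of steps.

We often use the following observations. A step preserves $|C|$ and changes each $C(J)$ by at most $m$. Whether a sequence can be executed is checked state by state, and a sequence of length $\lambda$ passes the check for $q$ whenever $C(q)\ge m\lambda$.

A set of configurations is *inductive* if it is closed under steps. A configuration $C$ is *bottom* if $C\xrightarrow{*}D$ implies $D\xrightarrow{*}C$. We denote the set of bottom configurations by $\mathcal B$.

### 2.2 Stable termination and stage graphs

A *stable termination property* is a pair $\Pi=(\varphi_{\rm pre},\{\varphi^1_{\rm post},\dots,\varphi^\ell_{\rm post}\})$ of a Presburger precondition and Presburger postconditions. The system *satisfies* $\Pi$ if $\Diamond\bigvee_i\Box\varphi^i_{\rm post}$ holds with probability 1 from every configuration of $[\![\varphi_{\rm pre}]\!]$. The scheduler gives every enabled transition a positive probability that depends only on the current configuration.

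Almost every run enters a bottom strongly connected component (SCC) and visits all its configurations infinitely often. Hence $\mathcal P$ satisfies $\Pi$ iff each bottom SCC reachable from $[\![\varphi_{\rm pre}]\!]$ is contained in some $[\![\varphi^i_{\rm post}]\!]$.

A *Presburger certificate* for $\mathcal C\leadsto\mathcal C'$ is a pair $(f,k)$, where $f\colon\mathcal C\to\mathbb N$ is Presburger-definable and every $C\in\mathcal C\setminus\mathcal C'$ reaches, within $k$ steps, some $D$ with $f(D)<f(C)$.

A *Presburger stage graph* for $\Pi$ is a finite acyclic graph whose nodes, the *stages*, are labeled by inductive Presburger sets such that:

1. the stages cover $[\![\varphi_{\rm pre}]\!]$;
2. each non-terminal stage $\mathcal C$ carries a Presburger certificate for $\mathcal C\leadsto\mathcal C'$, where $\mathcal C'$ is the union of its successors;
3. each terminal stage is contained in some $[\![\varphi^i_{\rm post}]\!]$.

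By [1, Thms. 2 and 3], $\mathcal P$ satisfies $\Pi$ iff such a graph exists, and a candidate graph can be checked in elementary time.

## 3 Counting stage graphs

**Definition 1 (linear and counting certificates).** Let $\mathcal C,\mathcal C'$ be inductive Presburger sets, $a\in\mathbb N^Q$ and $k\in\mathbb N$. The pair $(a,k)$ is a *linear certificate* for $\mathcal C\leadsto\mathcal C'$ if every $C\in\mathcal C\setminus\mathcal C'$ reaches, within $k$ steps, some $D$ with
$$a\cdot D<a\cdot C\qquad\text{or}\qquad D\in\mathcal C'.$$
If $a$ is the indicator vector of $J\subseteq Q$, we call $(J,k)$ a *counting certificate*.

A linear certificate is a Presburger certificate: take $f(C)=0$ on $\mathcal C'$, and $f(C)=1+a\cdot C$ elsewhere. The alternative "$D\in\mathcal C'$" is needed for completeness, as the next example shows.

**Example 1.** Take the transitions $AA\mapsto BB$, $BB\mapsto AA$ and $AA\mapsto AB$. The configuration $AA$ almost surely stabilizes to $AB$. Any stage graph for this property has a non-terminal stage that contains $AA$ and $BB$, while its successors contain neither. Since $AB$ is the midpoint of $AA$ and $BB$, an affine function attains its minimum over the three configurations at $AA$ or $BB$. No execution from there decreases it. ◁

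Our main result is the following.

**Theorem 1.** *System $\mathcal P$ satisfies $\Pi$ iff it has a Presburger stage graph for $\Pi$ such that:*

- *it is a chain of $3^d$ non-terminal stages, the last of which has $\ell$ terminal successors;*
- *all certificates are counting certificates that depend only on $\mathcal P$, with $k\le(m+1)^{2^{O(d\log d)}}$.*

*If $\mathcal P$ satisfies $\Pi$, such a graph can be computed in Ackermannian time. If moreover $[\![\varphi_{\rm pre}]\!]$ is inductive, it can be computed in time $(m+1)^{2^{O(d\log d)}}\cdot|\Pi|^{O(1)}$.*

The last case includes self-stabilization, where $\varphi_{\rm pre}=\mathit{true}$. We derive Theorem 1 from a statement that mentions no property, proved in Sections 4–6.

**Theorem 2.** *There are inductive Presburger sets*
$$\mathbb N^Q=\mathcal S_1\supseteq\mathcal S_2\supseteq\dots\supseteq\mathcal S_{3^d+1}=\mathcal B,$$
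*sets $J_1,\dots,J_{3^d}\subseteq Q$, and $k\le(m+1)^{2^{O(d\log d)}}$ such that $(J_i,k)$ is a counting certificate for $\mathcal S_i\leadsto\mathcal S_{i+1}$ for every $i\le 3^d$. The certificates, formulas for the $\mathcal S_i$, and a formula for the reachability relation on $\mathcal B$ can be computed in time $(m+1)^{2^{O(d\log d)}}$.*

*Proof of Theorem 1.* Soundness is proved in [1]. Assume that $\mathcal P$ satisfies $\Pi$. Let $\mathcal T_i$ be the set of $C\in\mathcal B$ such that every configuration reachable from $C$ satisfies $\varphi^i_{\rm post}$. This set is inductive, and Theorem 2 yields a formula for it. The set $\mathcal Y=\mathcal B\setminus\bigcup_i\mathcal T_i$ is unreachable from $[\![\varphi_{\rm pre}]\!]$.

We need an inductive Presburger set $\mathcal I\supseteq[\![\varphi_{\rm pre}]\!]$ disjoint from $\mathcal Y$. If $[\![\varphi_{\rm pre}]\!]$ is inductive, we take this set itself. Otherwise we use Leroux's theorem [12]: if a target configuration of a vector addition system is unreachable from a source, then an inductive semilinear set that contains the source and not the target can be computed in Ackermannian time. We apply it to the system that generates an element of $[\![\varphi_{\rm pre}]\!]$, simulates $\mathcal P$, and subtracts an element of $\mathcal Y$ in order to reach zero. This system is built in elementary time from semilinear presentations of the two sets, with extra counters for control states. The slice of the invariant at the control state between two simulated steps is the desired $\mathcal I$.

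Take $\mathcal I\cap\mathcal S_1,\dots,\mathcal I\cap\mathcal S_{3^d}$ as the chain, and the sets $\mathcal I\cap\mathcal T_i$ as terminal stages. The union of the terminal stages is $\mathcal I\cap\mathcal B$. The certificates of Theorem 2 remain valid because $\mathcal I$ is inductive. ∎

Theorem 2 also bounds the distance to $\mathcal B$, and the certificate in the form used by the completeness proof of [1]. The proof of the following corollary is in Appendix A.1.

**Corollary 1.** *Every configuration $C$ reaches $\mathcal B$ within $3^dk(|C|+1)$ steps. Moreover, $\mathbb N^Q\leadsto\mathcal B$ has a single Presburger certificate $(g,1)$ of size $(m+1)^{2^{O(d\log d)}}$.*

## 4 Components and rich configurations

We fix the constants
$$B_0=(m+1)^{2d},\qquad B_{j+1}=B_j^{\,6d^3},\qquad K_j=B_j^{\,5d^2},\qquad L=B_{d+1},\qquad k=L^7 .$$
Note that $B_0\ge\max(16,\,|T|,\,2m+2,\,d+m+1)$, that $K_j\le L$ for $j\le d$, and that $k=(m+1)^{2^{O(d\log d)}}$.

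### 4.1 Components

For $J\subseteq Q$, define steps on $\mathbb N^J$ by ignoring all other states: $x\xrightarrow{t}x+\Delta(t)|_J$ whenever $x\ge{}^\bullet t|_J$. Executions project to executions.

**Definition 2.** A *$J$-component* is a finite nonempty set $R\subseteq\mathbb N^J$ such that the set of vectors reachable from each $x\in R$ is exactly $R$. It is *small* if $|R|$ and all entries of its vectors are at most $B_{|J|}$. We write:

- $[R]$ for the set of configurations $C$ with $C|_J\in R$;
- $\mathcal X_J$ for the union of the sets $[R]$ over all small $J$-components $R$;
- $\mathcal X_{>J}$ for $\bigcup_{J'\supsetneq J}\mathcal X_{J'}$.

All these sets are inductive. Distinct $J$-components are disjoint, and $\mathcal X_\emptyset=\mathbb N^Q$.

Until the end of Section 5, fix a small $J$-component $R$ and a root $r\in R$. Let $j=|J|$ and $B=B_j$. A configuration $C$ is *rich* if $C|_J=r$ and $C(q)\ge K_j$ for all $q\notin J$.

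**Lemma 1.** *Let $C\in[R]$.*

*(a) Within $L$ steps, $C$ can reach a rich configuration or a configuration of $\mathcal X_{>J}$.*

*(b) If $C$ is reachable from a rich configuration, then it is reachable from some rich configuration within $L$ steps.*

The proof is in Appendix A.2.

### 4.2 Walks and blocks

Let $G$ be the strongly connected graph with vertex set $R$ whose edges are the steps $x\xrightarrow{t}y$. The effect of a walk is the effect, in $\mathbb Z^Q$, of its transition sequence.

For $C,D\in[R]$, write $C\Rightarrow D$ if some walk from $C|_J$ to $D|_J$ has effect $D-C$. This relation is reflexive and transitive, and $C\xrightarrow{*}D$ implies $C\Rightarrow D$. The converse may fail, since walks ignore the availability of agents outside $J$.

The graph has at most $B^2$ edges. So we can fix a closed walk $\theta$ from $r$, of length at most $B^3$, that uses every edge. It visits every vertex, because each vertex has a silent loop.

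A *block* is a multiset of at most $H=B^{4d^2}$ closed walks, each of which is $\theta$ or a simple cycle. Its effect is the sum of their effects. A block is *anchored* if it contains $\theta$.

For rich $C$ and $E$, a *decomposition* of $(C,E)$ is a finite family of blocks whose effects sum to $E-C$, such that the effect of each block lies between $0$ and $E-C$ in every coordinate. For a subfamily $F$, we write $\Delta(F)$ for its total effect. Then $C+\Delta(F)$ lies between $C$ and $E$ in every coordinate, and so it is rich.

**Lemma 2.** *Let $C$ and $E$ be rich.*

*(a) If a closed walk from $r$ has effect $E-C$ and contains $N\ge0$ disjoint occurrences of $\theta$ as factors, then $(C,E)$ has a decomposition with at least $N/H$ anchored blocks.*

*(b) If $F$ is a subfamily of a decomposition of $(C,E)$, and at least half of the blocks of $F$ are anchored, then $C$ reaches $C+\Delta(F)$ within $L|F|$ steps.*

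The proof is in Appendix A.2. The role of $\theta$ is to connect the cycles of a block into one walk.

## 5 Making progress in a component

For $J'\supsetneq J$, a *$J'$-exit* is a rich configuration that can reach $\mathcal X_{J'}$ within $2L$ steps. Define
$$\mathcal U_{R,J'}=\{C\in[R] : C\Rightarrow E\text{ for some $J'$-exit }E\},\qquad \mathcal Z_R=[R]\setminus\bigcup_{J'\supsetneq J}\mathcal U_{R,J'}.$$
The sets $[R]\setminus\mathcal U_{R,J'}$ and $\mathcal Z_R$ are closed under $\Rightarrow$, and hence inductive.

A *round* from a rich configuration executes $\theta$, which is possible since $mB^3\le K_j$, and then an execution given by Lemma 1(a). A round has at most $2L$ steps, and it ends in a rich configuration or in $\mathcal X_{>J}$.

### 5.1 Configurations with a walk to an exit

A $J'$-exit has few agents in $J'$. We would therefore like to decrease the count of $J'$ by executing a bounded number of blocks of a walk to an exit. The difficulty is that this walk may contain too few copies of $\theta$ to connect its blocks.

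We resolve this by first trying many rounds. If they leave $\mathcal U_{R,J'}$, that is already progress. If they do not, they supply a walk to an exit with many copies of $\theta$.

**Proposition 1.** *Every $C_0\in\mathcal U_{R,J'}$ reaches, within $k$ steps, some $D$ such that*
$$D\in\mathcal X_{>J},\qquad\text{or}\qquad D\notin\mathcal U_{R,J'},\qquad\text{or}\qquad D(J')<C_0(J').$$

*Proof.* By Lemma 1(a), we may assume that $C_0$ reaches a rich configuration $C$ within $L$ steps. Perform $L^5$ rounds from $C$. If some round ends in $\mathcal X_{>J}$, or the last one ends outside $\mathcal U_{R,J'}$, we are done, since $L+2L^6\le k$.

Otherwise, the rounds can be extended by a walk to a $J'$-exit $E$. This gives a closed walk from $r$ with effect $E-C$ and $L^5$ disjoint occurrences of $\theta$. As $H\le L$, Lemma 2(a) gives a decomposition of $(C,E)$ with at least $L^4$ anchored blocks. We now discard the rounds and build another execution from $C$.

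For each $q\in Q$, select $L^3$ blocks with nonzero effect on $q$, or all such blocks if there are fewer. This selects at most $dL^3\le L^4$ blocks. Let $F$ be the union of this selection with a set of $L^4$ anchored blocks. Then $|F|\le2L^4$, and at least half of the blocks of $F$ are anchored. By Lemma 2(b), $C$ reaches $C'=C+\Delta(F)$ within $2L^5$ steps.

The configuration $C'$ lies between $C$ and $E$ in every coordinate. Since effects of blocks do not cancel, every $q\in Q$ satisfies
$$C'(q)=E(q)\qquad\text{or}\qquad|C'(q)-C(q)|\ge L^3. \tag{1}$$

Let $u$ be a sequence of length at most $2L$ that leads from $E$ to $\mathcal X_{J'}$. Entries of small components are at most $L$, so
$$E(q)\le L+2mL\le L^2\qquad\text{for all }q\in J'. \tag{2}$$

*Case 1: $C'$ and $E$ agree on $J'$.* If $C'(q)<E(q)$ for some $q$, then $C(q)\le C'(q)$, and (1) gives $C'(q)\ge L^3\ge m|u|$. So $u$ can be executed from $C'$. The result has the same projection to $J'$ as when $u$ is executed from $E$. It therefore belongs to $\mathcal X_{J'}$.

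*Case 2: $C'(q)\ne E(q)$ for some $q\in J'$.* By (1), the number of agents in $q$ has changed by at least $L^3$. By (2), this change is a decrease. Again by (2), every other state of $J'$ has gained at most $L^2$ agents. Hence
$$C'(J')\le C(J')+dL^2-L^3\le C_0(J')+mL+dL^2-L^3<C_0(J').$$

In both cases, the execution from $C_0$ has at most $L+2L^5+2L\le k$ steps. ∎

### 5.2 Configurations with no walk to an exit

Let $\mathcal B_R$ be the set of configurations reachable within $L$ steps from a rich configuration of $\mathcal Z_R$.

**Proposition 2.** *The set $\mathcal B_R$ is inductive and contained in $\mathcal B$. For $C,D\in\mathcal B_R$, we have $C\xrightarrow{*}D$ iff $C\Rightarrow D$.*

*Proof.* We may assume that $\mathcal Z_R$ contains a rich configuration. Perform rounds from it. Each round starts in $\mathcal Z_R$, so its first configuration is not an exit, and it cannot end in $\mathcal X_{>J}$. Thus the rounds go on forever. Since the number of agents is fixed, two rounds start at the same configuration. We obtain a closed walk $\zeta$ from $r$ that contains $\theta$ and has effect $0$. This has two consequences.

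*(i) The relation $\Rightarrow$ is symmetric.* Every edge occurs in $\zeta$. The rest of $\zeta$, read cyclically, leads back to the source of the edge and has the opposite effect.

*(ii) If $C,E$ are rich and $C\Rightarrow E$, then $C\xrightarrow{*}E$.* Lemma 2(a), applied to $\zeta$ and the pair $(C,C)$, gives an anchored block of effect $0$. It also gives a decomposition of $(C,E)$. Add copies of the block of effect $0$ to this decomposition until at least half of the blocks are anchored, and apply Lemma 2(b) to the whole family.

Now let $C\in\mathcal Z_R$ be rich and let $C\xrightarrow{*}D$. By Lemma 1(b), some rich $E$ reaches $D$ within $L$ steps. By (i), $C\Rightarrow D\Rightarrow E$, so $E\in\mathcal Z_R$. Hence $D\in\mathcal B_R$, which proves that $\mathcal B_R$ is inductive. Also $D\notin\mathcal X_{>J}$, because $E$ is not an exit.

So no configuration reachable from $C$ lies in $\mathcal X_{>J}$. By Lemma 1(a), $D$ reaches a rich configuration $D'$. We have $D'\Rightarrow C$ by (i), and so $D'\xrightarrow{*}C$ by (ii). Thus $C$ is bottom, and $\mathcal B_R\subseteq\mathcal B$.

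Finally, let $C,D\in\mathcal B_R$ with $C\Rightarrow D$. They are reachable from rich bottom configurations $C_0$ and $D_0$, respectively. By (i), $C_0\Rightarrow D_0$. By (ii), $C\xrightarrow{*}C_0\xrightarrow{*}D_0\xrightarrow{*}D$. ∎

## 6 Constructing the chain

*Proof of Theorem 2.* Let $\mathcal B'$ be the union of the sets $\mathcal B_R$ over all small components $R$. By Proposition 2, $\mathcal B'$ is inductive and $\mathcal B'\subseteq\mathcal B$.

**Ranks.** Fix a linear order $\prec$ on the subsets of $Q$ that extends strict inclusion. We associate a pair $(J,J')$ with each $C\notin\mathcal B'$:

- $J$ is the $\prec$-largest set with $C\in\mathcal X_J$. Let $R$ be the $J$-component containing $C|_J$.
- $J'$ is the $\prec$-largest proper superset of $J$ with $C\in\mathcal U_{R,J'}$. If there is none, then $J'=J$.

There are $3^d$ pairs with $J\subseteq J'\subseteq Q$. Number them from $1$ to $3^d$ by increasing $J$ and, for equal $J$, by decreasing $J'$. The *rank* of $C$ is the number of its pair. Configurations of $\mathcal B'$ have rank $3^d+1$.

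A step never decreases the rank. Indeed, $\mathcal B'$ is inductive, and $J$ cannot decrease because $\mathcal X_J$ is inductive. If $J$ is unchanged, then so is $R$, and $J'$ cannot increase because all sets $[R]\setminus\mathcal U_{R,J''}$ are inductive.

Let $\mathcal S_i$ be the set of configurations of rank at least $i$. It is inductive. Let $J_i$ be the second entry of the $i$-th pair.

**Certificates.** Let $C$ have rank $i\le3^d$, with pair $(J,J')$ and component $R$.

If $J'\ne J$, apply Proposition 1. Its first two outcomes change the rank, and so lead to $\mathcal S_{i+1}$. The third decreases the number of agents in $J_i=J'$.

If $J'=J$, then $C\in\mathcal Z_R$. By Lemma 1(a), within $L$ steps $C$ reaches $\mathcal X_{>J}$ or a rich configuration of $\mathcal Z_R$. The latter belongs to $\mathcal B_R$. In both cases the rank increases.

So $(J_i,k)$ is a counting certificate for $\mathcal S_i\leadsto\mathcal S_{i+1}$. In particular, every configuration can reach $\mathcal B'$. As $\mathcal B'$ is inductive, it contains every bottom configuration. Hence $\mathcal S_{3^d+1}=\mathcal B'=\mathcal B$.

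**Formulas.** There are at most $2^d(L+1)^d$ small components. They can be enumerated in time $L^{O(d)}$ by exploring from each vector with entries at most $L$.

For each component, $\Rightarrow$ has an existential Presburger formula of size $L^{O(1)}$, consisting of flow equations and connectivity constraints on edge multiplicities [16]. Reachability within $2L$ steps has a formula of size $L^{O(1)}$, obtained by unrolling the steps.

Substituting these formulas into the definitions gives formulas of size $L^{O(d)}$ for exits, $\mathcal U_{R,J'}$, $\mathcal Z_R$, $\mathcal B_R$ and $\mathcal S_i$. By Proposition 2, a bottom configuration $C$ reaches $D$ iff, for some $R$, both belong to $\mathcal B_R$ and $C\Rightarrow D$. Finally, $L^{O(d)}=(m+1)^{2^{O(d\log d)}}$. ∎

## 7 Lower bounds

The following theorem holds for stage graphs of any shape.

**Theorem 3.**

*(a) For every $n\ge1$, some system of arity 3 with $4n$ states satisfies a property for which every stage graph with linear certificates has at least $2^n$ non-terminal stages.*

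*(b) For every $n\ge1$, some system of constant arity with $O(n)$ states satisfies a property for which every stage graph with linear certificates uses a step bound of at least $\Omega(2^{2^n})$.*

*(c) No primitive recursive function of the size of $\mathcal P$ and $\Pi$ bounds the size of a smallest Presburger stage graph.*

Part (c) is a routine consequence of the hardness of Petri net reachability [2, 9], and is proved in Appendix A.3. Parts (a) and (b) rest on the following lemma.

**Lemma 3.** *Consider a stage graph for $\Pi$ with linear certificates. Let $\mathcal K$ be an SCC reachable from $[\![\varphi_{\rm pre}]\!]$ that contains a configuration violating all postconditions. Then the graph has a certificate $(a,k)$ such that every configuration minimizing $a\cdot C$ over $\mathcal K$ can leave $\mathcal K$ within $k$ steps.*

*Proof.* Stages are inductive, so some stage contains $\mathcal K$, and every stage that meets $\mathcal K$ contains it. By acyclicity, some stage contains $\mathcal K$ while its successors are disjoint from $\mathcal K$. This stage is not terminal. Let $(a,k)$ be its certificate. An execution that starts at a minimizer and stays in $\mathcal K$ neither decreases $a\cdot C$ nor enters a successor. ∎

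*Proof of Theorem 3(a).* For $1\le i\le n$ and $\beta\in\{0,1\}$, take a flag state $g_{i,\beta}$ and a data state $q_{i,\beta}$. The precondition requires exactly one agent in $\{g_{i,0},g_{i,1}\}$ for each $i$. These agents never move, and they encode a word $w\in\{0,1\}^n$. An agent in $q_{i,1-w_i}$ is *misplaced*. The postcondition says that no agent is misplaced. For all $i,j,\beta,\gamma$, we have the transitions
$$g_{i,\beta}\,q_{i,1-\beta}\mapsto g_{i,\beta}\,q_{i,\beta},\qquad\qquad g_{j,\beta}\,q_{j,1-\beta}\,q_{i,\gamma}\mapsto g_{j,\beta}\,q_{j,1-\beta}\,q_{i,1-\gamma}.$$
So a misplaced agent can correct itself, or flip any other data agent. All agents can always be corrected, after which only silent transitions are enabled. Hence the property holds.

Given a stage graph with linear certificates, choose $N$ larger than all its step bounds. Let $\mathcal K_w$ be the set of configurations with flags $w$, with $N$ data agents for each index $i$, and with at least one misplaced agent. It is an SCC: one misplaced agent can make all data agents misplaced, and from there every configuration of $\mathcal K_w$ is reachable by corrections.

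Let $(a,k)$ be the certificate that Lemma 3 gives for $\mathcal K_w$. Suppose that $a(q_{i,1-w_i})\le a(q_{i,w_i})$ for some $i$. Then some minimizer has $N$ agents in $q_{i,1-w_i}$. Each step moves at most one agent, so leaving $\mathcal K_w$ from there takes at least $N>k$ steps, a contradiction.

Thus $a(q_{i,w_i})<a(q_{i,1-w_i})$ for all $i$. So $a$ determines $w$, and the graph has at least $2^n$ different certificates. ∎

*Proof of Theorem 3(b).* Mayr and Meyer [13, Sect. 6] construct a Petri net with $O(n)$ places and transitions of bounded size, in which the reverse of every transition is a transition. It has places $s,f,c,b$ with two properties. First, $f+c+2^{2^n}b$ is reachable from $s+c$. Second, these two markings are the only markings reachable from $s+c$ with a token in $s$ or $f$.

Turn this net into a replicated system by balancing each transition with agents from a reservoir state. Let $C_0$ consist of $s+c$ and enough reservoir agents to reach the second marking. The configurations reachable from $C_0$ form an SCC $\mathcal K_0$.

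Add states $x,y,z$ and the transitions
$$f\,x\mapsto f\,y,\qquad f\,y\mapsto f\,x,\qquad s\,x\,y\mapsto s\,z\,z.$$
The precondition describes the configuration $C_0+x+y$, and the postcondition is $z=2$. The reachable configurations with $z=0$ form the SCC
$$\mathcal K=\mathcal K_0+\{2x,\ x+y,\ 2y\}.$$
It can be left by the last transition, after which $z=2$ forever. So the property holds.

Every linear function has a minimizer over $\mathcal K$ in $\mathcal K_0+\{2x,2y\}$. An execution that leaves $\mathcal K$ from there must move one of these two agents, which requires an agent in $f$. Later it must use the last transition, which requires an agent in $s$. In between, the number of agents in $b$ drops from $2^{2^n}$ to $0$. By Lemma 3, some certificate has $k\ge2^{2^n}/m$. ∎

## 8 Conclusion and further work

We have shown that stage graphs remain complete when every certificate counts the agents in a set of states. The certificates and a chain of stages can be computed from the system alone in doubly exponential time. A property contributes only the terminal stages and one safety invariant, and the invariant accounts for all of the non-elementary cost.

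The number of stages, $2^{\Theta(d)}$, is optimal up to the constant in the exponent. The step bound must be doubly exponential, but we have not closed the gap between $2^{2^{\Omega(d)}}$ and $2^{2^{O(d\log d)}}$. It also remains to be seen whether the sets $\mathcal U_{R,J'}$ give a useful way of splitting stages in the cases where the procedure of [1] fails.

## A Appendix

### A.1 Missing proofs for Section 3

*Proof of Corollary 1.* Starting in $\mathcal S_i\setminus\mathcal S_{i+1}$, the count of $J_i$ can decrease at most $|C|$ times. So at most $|C|+1$ executions of length at most $k$ suffice to enter $\mathcal S_{i+1}$. This proves the first claim.

Let $f=0$ on $\mathcal B$. For $C\in\mathcal S_i\setminus\mathcal S_{i+1}$, let
$$f(C)=(3^d+1-i)(|C|+1)+C(J_i).$$
This function is piecewise linear, and by Theorem 2, $(f,k)$ is a Presburger certificate for $\mathbb N^Q\leadsto\mathcal B$. Define
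$$g(C)=\min\{(k+1)f(D)+|w| : C\xrightarrow{w}D,\ |w|\le k\}.$$
Unrolling $k$ steps gives a formula for $g$ of the claimed size. If $C\notin\mathcal B$, then $g(C)<(k+1)f(C)$. So the minimum is attained by a nonempty $w$, and the first step of $w$ decreases $g$. ∎

### A.2 Missing proofs for Section 4

*Proof of Lemma 1.* Let $J\subseteq W\subseteq Q$ with $|W|=j+i$. We only consider vectors of $\mathbb N^W$ whose projection to $J$ lies in $R$. This set of vectors is closed under steps. Call such a vector $y$:

- *rich* if $y|_J=r$ and $y(q)\ge K_j$ for all $q\in W\setminus J$;
- *caught* if $y|_{J'}$ lies in a small $J'$-component for some $J'$ with $J\subsetneq J'\subseteq W$.

We prove the following for all such vectors $x$, by induction on $i$. The lemma is the case $W=Q$.

(a) Within $B_{j+i}$ steps, $x$ reaches a rich or caught vector.

(b) If $x$ is reachable from a rich vector, then it is reachable from one within $B_{j+i}$ steps.

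For $i=0$, both claims hold because $G$ is strongly connected and $|R|\le B_j$.

Let $i\ge1$, $b=B_{j+i-1}$ and $M=K_j+mb\le b^{5d^2+1}$. Call a vector *low* if its entries in $W\setminus J$ are all less than $M$. There are at most $\nu=B_jM^i$ low vectors, and
$$\nu+b\le b^{5d^3+d+2}\le b^{6d^3}=B_{j+i}.$$

(a) Suppose that all vectors reachable from $x$ are low. They form a finite set, which contains a $W$-component. This component is small, and it is reachable within $\nu$ steps. So $x$ reaches a caught vector.

Otherwise, a shortest execution to a vector $z$ that is not low has at most $\nu$ steps. Choose $q\in W\setminus J$ with $z(q)\ge M$, and let $W'=W\setminus\{q\}$. By induction, a sequence $v$ of length at most $b$ leads from $z|_{W'}$ to a rich or caught vector. Since $z(q)\ge K_j+mb$, the sequence $v$ can be executed from $z$, and it leaves at least $K_j$ agents in $q$. The resulting vector is rich or caught, and the total length is at most $\nu+b$.

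(b) Take an execution from a rich vector to $x$. If all its vectors are low, removing loops leaves at most $\nu$ steps.

Otherwise, let $z$ be its last vector that is not low. After removing loops, $z$ reaches $x$ within $\nu$ steps. Choose $q$ and $W'$ as in (a). The vector $z|_{W'}$ is reachable from a rich vector. By induction, some rich $y\in\mathbb N^{W'}$ reaches it by a sequence $v$ of length at most $b$.

Extend $y$ to $W$ by setting $y(q)=z(q)-\Delta(v)(q)$. Along $v$, the entry for $q$ is always at least $M-mb=K_j\ge m$. So the extended vector is rich, and $v$ leads from it to $z$. The total length is again at most $\nu+b$. ∎

*Proof of Lemma 2.* (a) We use Pottier's bound [14]. Let $A$ be an integer matrix with $d$ rows, in which the absolute values in each row sum to at most $\rho$. Then every nonnegative integer solution of $Ax=0$ is a sum of nonnegative integer solutions of 1-norm at most $(2+\rho)^d$.

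Remove the $N$ occurrences of $\theta$ from the walk, and split the remaining closed walk into simple cycles. Let $\Gamma$ be the set of effects of simple cycles of $G$. Their entries have absolute value at most $mB\le B^2$, and $|\Gamma|\le(2mB+1)^d\le B^{2d}$. The entries of $\Delta(\theta)$ have absolute value at most $B^4$.

Let $\sigma_q=1$ if $E(q)\ge C(q)$, and $\sigma_q=-1$ otherwise. Consider the equations
$$n_\theta\,\Delta(\theta)(q)+\sum_{\gamma\in\Gamma}n_\gamma\,\gamma(q)-\sigma_qz_q=0\qquad(q\in Q)$$
in the nonnegative integer unknowns $n_\theta,n_\gamma,z_q$. The walk gives a solution with $n_\theta=N$ and $z_q=|E(q)-C(q)|$.

Here $2+\rho\le B^4+B^{2d+2}+3\le B^{2d+3}$. So this solution is a sum of solutions of 1-norm at most $B^{(2d+3)d}\le H$. Each summand describes a block. Its effect on $q$ is $\sigma_qz'_q$ for some $0\le z'_q\le z_q$, so the blocks form a decomposition of $(C,E)$. Each block contains at most $H$ of the $N$ copies of $\theta$. Hence at least $N/H$ blocks are anchored.

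(b) Partition $F$ into groups of one or two blocks, such that each group contains an anchored block. Since $\theta$ visits every vertex, the members of a group can be joined into one closed walk from $r$, of length at most $2HB^3\le L$.

This walk can be executed from every rich configuration. For the states in $J$, this holds because it is a walk in $G$. For the other states, it holds because
$$m\cdot2HB^3\le B^{4d^2+4}\le K_j .$$
Execute the groups one after another, starting from $C$. After each group, the configuration is $C+\Delta(F')$ for some subfamily $F'$, and so it is rich again. ∎

### A.3 Missing proofs for Section 7

*Proof of Theorem 3(c).* Take a Petri net with markings $M_0$ and $M_1$. Balance its transitions with a reservoir state. Make each transition require and restore an agent in a new state $\mathit{run}$, and add $\mathit{run}\mapsto\mathit{stop}$.

The precondition requires the marking $M_0$, one agent in $\mathit{run}$, and none in $\mathit{stop}$. The reservoir may hold any number of agents. The postcondition requires an agent in $\mathit{stop}$ and a marking different from $M_1$.

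Almost every run stops. The markings at which some run can stop are exactly those reachable from $M_0$. So the property holds iff $M_1$ is unreachable from $M_0$.

If smallest stage graphs had primitive recursive size, we could enumerate all candidates up to that size and check each in elementary time by [1, Thm. 3]. Petri net reachability would then be primitive recursive, contradicting [2, 9]. ∎
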